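\documentclass[11pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\ccal}{\mathcal{C}}
\newcommand{\tcal}{\mathcal{T}}
\newcommand{\acal}{\mathcal{A}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Transitive automorphisms of $\C^2$ without periodic points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Forn{\ae}ss and Sibony proved in 1997 that a generic volume preserving automorphism of $\C^2$ has a dense orbit and a dense set of periodic points. We show that dense orbits do not force periodic points: for every $\delta\in\C^*$ there is a topologically weakly mixing automorphism of $\C^2$ with constant Jacobian $\delta$ and with no periodic point. Its Julia set is all of $\C^2$. The examples are limits of conjugates of a translation. Their recurrence comes from an explicit invariant curve that crosses itself, although it is embedded on a prescribed disk. A problem of Berger, which asks for symplectic examples with bounded unstable orbits, remains open.
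\end{abstract}

\maketitle

\section{Introduction}

An entire function without periodic points is a translation, see \cite{Bergweiler}, and by Brouwer's theorem \cite{Brouwer} an orientation preserving homeomorphism of the real plane without fixed points has no recurrent point. In the main families of automorphisms of $\C^2$ that have been studied, complicated dynamics also comes with periodic points. A polynomial automorphism either is conjugate to a triangular map or has infinitely many cycles \cite{FM}. A transcendental H\'enon map
$$
(z,w)\mapsto (f(z)-\delta w,z)
$$
has infinitely many cycles of every period at least $3$, by work of Arosio, Benini, Forn{\ae}ss and Peters \cite{ABFP2,ABFP3}. A generic volume preserving automorphism has a dense orbit, and its periodic points are dense as well. This last result is due to Forn{\ae}ss and Sibony \cite{FS}, and was extended to other Stein manifolds by Arosio and L\'arusson \cite{ArosioLarusson}.

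On the cylinder $\C/\Z\times\C$ the situation is different. Berger \cite{Berger} constructed symplectic automorphisms of the cylinder that have no periodic points and yet have unstable recurrent orbits. They are obtained by the method of Anosov and Katok \cite{AK}, as limits of conjugates of rotations, and it is essential that the circle acts freely on the cylinder. On $\C^2$ every circle action has a fixed point.

In this paper we show that on $\C^2$ too, the absence of periodic points is compatible with unstable recurrent dynamics. For every $\delta\in\C^*$ we construct an automorphism with constant Jacobian $\delta$ that has no periodic point, has dense orbits, and has empty Fatou set. The case $\delta=1$ is symplectic, and the case $|\delta|<1$ is dissipative. We are not aware of an earlier transitive automorphism of $\C^2$ without periodic points, with any Jacobian.

Berger \cite[Problem 1]{Problems} has asked for a symplectic automorphism of $\C^2$ without periodic points that has Lyapunov unstable points \emph{with bounded orbit}. We do not solve that problem. In our examples every point is Lyapunov unstable and a generic point is recurrent, but no orbit is bounded.

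We replace rotations by the translation $T(x,y)=(x+1,y)$. Its conjugates have no periodic points, but they have no recurrence either, so the difficulty is to make orbits return. The automorphisms commuting with $T$ cannot do this alone, since they send distinct orbits to distinct orbits. We use instead \emph{non-injective} maps commuting with $T$, the simplest of which is
\begin{equation}\label{eq:model}
\Psi(x,y)=\Big(x+c\,e^{2\pi i x}-\frac{y}{4\pi i}\,e^{-4\pi i x},\; e^{4\pi i x}\Big).
\end{equation}
For large $c$ this map is injective near a large disk in the line $\{y=0\}$, and there it can be approximated by automorphisms $\Phi$. Near that disk $\Phi^{-1}\circ T\circ\Phi$ is close to $T$. Its high iterates, however, connect the orbits that $\Psi$ has identified.

Section \ref{section:overview} contains the precise statements, and derives the main theorem from a perturbation result, Proposition A. The maps $\Psi$ are constructed in section \ref{section:curves}, and Proposition A is proved in section \ref{section:approximation}.

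\section{Background and outline of results}\label{section:overview}

\subsection{Automorphisms and Runge domains}

We write $\Aut(\C^2)$ for the group of holomorphic automorphisms of $\C^2$, and $\Aut_1(\C^2)$ for the subgroup of those with Jacobian determinant $1$. We will use the following standard fact.

\begin{lem}\label{lem:inverse}
Let $\Omega\subset\C^2$ be open and let $\Psi:\Omega\to\C^2$ be holomorphic and injective. If $\Phi_j\in\Aut(\C^2)$ converge to $\Psi$ locally uniformly on $\Omega$, then $\Phi_j^{-1}\to\Psi^{-1}$ locally uniformly on $\Psi(\Omega)$.
\end{lem}

\begin{proof}
Let $q_j\to q=\Psi(p)$, and let $B\Subset\Omega$ be a ball centered at $p$. The map $\Psi-q$ vanishes at $p$ and nowhere on $\partial B$. By Rouch\'e's theorem $\Phi_j-q_j$ has a zero in $B$ for large $j$, and this zero is $\Phi_j^{-1}(q_j)$. Hence $\Phi_j^{-1}(q_j)\to p$.
\end{proof}

We equip $\Aut(\C^2)$ with the topology of locally uniform convergence. By Lemma \ref{lem:inverse}, the map $F\mapsto (F,F^{-1})$ identifies it with the closed set of mutually inverse pairs of entire maps. It is therefore a completely metrizable topological group, and its closed subsets are Baire spaces.

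A \emph{Runge domain} is a pseudoconvex domain on which every holomorphic function is a locally uniform limit of polynomials. We recall three facts, for which we refer to \cite[Section 2.7]{Hormander}. A polynomially convex compact set has a basis of open neighborhoods on which polynomials are dense in the holomorphic functions. In particular, every function holomorphic near such a set is a uniform limit of polynomials on it, which is the Oka--Weil theorem. Finally, a holomorphically convex compact subset of a Runge domain is polynomially convex.

We will also need the volume preserving case of the Anders\'en--Lempert theorem.

\begin{thm}[Anders\'en--Lempert, \cite{Andersen,AL}]\label{thm:AL}
Let $\Omega\subset\C^2$ be a bidisk, and let $\Psi:\Omega\to\C^2$ be an injective holomorphic map with Jacobian $1$ whose image is a Runge domain. Then there is a sequence in $\Aut_1(\C^2)$ that converges to $\Psi$ locally uniformly on $\Omega$.
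\end{thm}

\subsection{Limits of translations}

Fix $\delta\in\C^*$ and $\kappa\in\C$ with $e^\kappa=\delta$. Let
$$
T_\delta(x,y)=(x+1,\delta y).
$$
This map is conjugate to the translation $T=T_1$, since
\begin{equation}\label{eq:E}
T_\delta=E\circ T\circ E^{-1},\qquad E(x,y)=(x,e^{\kappa x}y).
\end{equation}
We set
$$
\ccal_\delta=\{H^{-1}\circ T_\delta\circ H \;:\; H\in\Aut_1(\C^2)\},
$$
and denote by $\tcal_\delta$ the closure of $\ccal_\delta$ in $\Aut(\C^2)$. Every map in $\tcal_\delta$ has constant Jacobian $\delta$. Our main result describes a generic such map.

\begin{thm}\label{thm:main}
For every $\delta\in\C^*$ there is a dense $G_\delta$ subset of $\tcal_\delta$ whose elements $F$ have the following properties:
\begin{enumerate}
\item $F$ has no periodic point. In fact it has no bounded forward or backward orbit, and no invariant Borel probability measure.
\item $F$ is topologically weakly mixing: given $r\ge 1$ and non-empty open sets $U_1,\ldots,U_r$ and $V_1,\ldots,V_r$, there is $N\ge1$ such that $F^N(U_k)\cap V_k\neq\emptyset$ for $k=1,\ldots,r$.
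\end{enumerate}
\end{thm}

The Fatou set of $F$ is the set of points near which the iterates of $F$ form a normal family, and the Julia set is its complement. Some authors view the iterates as maps into $\mathbb{P}^2$, and others as maps into the one-point compactification of $\C^2$. The next statement holds with both conventions.

\begin{coro}\label{coro:julia}
Let $F$ be as in Theorem \ref{thm:main}. A generic point of $\C^2$ has dense forward and backward orbits. Neither $(F^n)_{n\ge0}$ nor $(F^{-n})_{n\ge0}$ is equicontinuous at any point. In particular the Julia set of $F$ is $\C^2$, and it contains no periodic point.
\end{coro}

\begin{proof}
Exchanging the sets $U_k$ and $V_k$ shows that property (2) also holds for $F^{-1}$, so we only consider forward iterates. For every ball $V$ the open set $\bigcup_{N\ge1}F^{-N}(V)$ is dense, and the first claim follows from Baire's theorem. Now fix two balls $V_1,V_2$ with disjoint closures. Every non-empty open set $U$ has an image $F^N(U)$ that meets both of them, which rules out equicontinuity.
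\end{proof}

\subsection{Propositions A and B}

The recurrence in Theorem \ref{thm:main} is supplied by the following statement.

\medskip

\noindent{\bf Proposition A.} \emph{Let $a_1,\ldots,a_r,b_1,\ldots,b_r$ be points of $\C^2$ whose first coordinates are pairwise distinct modulo $\Z$. There exist maps $G_j\in\ccal_\delta$ and integers $N_j\ge1$ such that $G_j\to T_\delta$ locally uniformly, and}
$$
G_j^{N_j}(a_k)\to b_k,\qquad k=1,\ldots,r.
$$

\medskip

As in parabolic implosion \cite{Lavaurs}, high iterates of the perturbed maps join points that the limit map does not join. Here this happens while the perturbed maps stay in the conjugacy class of the limit.

We write $\Delta_R\subset\C$ for the open disk of radius $R$ centered at $0$, and
$$
L=\C\times\{0\},\qquad D_R=\overline{\Delta}_R\times\{0\},\qquad \Lambda_\tau(x,y)=(x,\tau y).
$$
For $\tau\neq0$ the map $\Lambda_\tau$ commutes with $T_\delta$ and fixes $L$ pointwise. For small $\tau$ it moves a given compact set arbitrarily close to a disk $D_R$. We can therefore work in a very thin neighborhood of $D_R$, and the essential step is the construction of an invariant curve.

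\medskip

\noindent{\bf Proposition B.} \emph{Let $R>0$, and let $a_1,\ldots,a_r,b_1,\ldots,b_r$ be points of $L$ whose first coordinates are pairwise distinct modulo $\Z$. For every sufficiently large integer $N$ there is a local biholomorphism $\Psi:\C^2\to\C^2$ such that}
\begin{enumerate}
\item $\Psi\circ T_\delta=T_\delta\circ\Psi$;
\item \emph{$\Psi$ is injective on $D_R$, and $\Psi(D_R)$ is polynomially convex;}
\item \emph{$T_\delta^N(\Psi(a_k))=\Psi(b_k)$ for $k=1,\ldots,r$.}
\end{enumerate}

\medskip

By (1) and (3) the invariant curve $\Psi(L)$ crosses itself at each point $\Psi(b_k)$. By (2), at most one branch of each crossing comes from $D_R$.

\subsection{Dense orbits without periodic points}

We now deduce Theorem \ref{thm:main} from Proposition A. The use of Baire's theorem in the closure of a conjugacy class goes back to Fathi and Herman \cite{FH}.

We begin with property (2). Fix a countable basis of open balls. For each $r\ge1$ and each choice of $U_1,\ldots,U_r,V_1,\ldots,V_r$ in this basis, let $\mathcal W$ be the set of $F\in\tcal_\delta$ for which there is $N\ge1$ with $F^N(U_k)\cap V_k\neq\emptyset$ for all $k$. This set is open in $\tcal_\delta$.

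To see that $\mathcal W$ is dense it is enough to approximate a map $F_0=H^{-1}\circ T_\delta\circ H$ with $H\in\Aut_1(\C^2)$. Since the sets $H(U_k)$ and $H(V_k)$ are open, we can choose $a_k\in H(U_k)$ and $b_k\in H(V_k)$ whose first coordinates are pairwise distinct modulo $\Z$. Let $G_j$ and $N_j$ be given by Proposition A. The maps $F_j=H^{-1}\circ G_j\circ H$ belong to $\ccal_\delta$ and converge to $F_0$. For large $j$ we have
$$
F_j^{N_j}\big(H^{-1}(a_k)\big)\in V_k,\qquad k=1,\ldots,r,
$$
so that $F_j\in\mathcal W$. A map that lies in all of the countably many sets $\mathcal W$ has property (2).

For property (1), let $B_m$ be the closed ball of radius $m$ centered at $0$, and let $\chi_m:\C^2\to[0,1]$ be continuous, compactly supported, and equal to $1$ on $B_m$. For each integer $m\geq 1$, let $\mathcal E_m$ be the set of $F\in\tcal_\delta$ for which there is $n\ge1$ with
\begin{equation}\label{eq:visits}
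\max_{z\in B_m}\;\sum_{j=0}^{n-1}\chi_m(F^j(z))<\frac nm.
\end{equation}
This set is open in $\tcal_\delta$. An orbit of $T_\delta$ visits a compact set $K$ at most $1+\operatorname{diam}K$ times. Hence for $F\in\ccal_\delta$ the left hand side of \eqref{eq:visits} is bounded independently of $n$. It follows that $\mathcal E_m$ contains $\ccal_\delta$, and so it is dense.

Suppose that $F$ satisfies \eqref{eq:visits}. Then fewer than $n/m$ among any $n$ consecutive points of an orbit lie in $B_m$, as one sees by applying \eqref{eq:visits} to the first one that does. Thus no forward or backward orbit is contained in $B_m$, and every invariant probability measure $\mu$ satisfies $\mu(B_m)\le 1/m$. A map that lies in every $\mathcal E_m$ therefore has property (1).

By Baire's theorem the intersection of all the sets $\mathcal W$ and $\mathcal E_m$ is a dense $G_\delta$ subset of $\tcal_\delta$. This proves Theorem \ref{thm:main}. \qed

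\begin{rem}
If $|\delta|>1$, the volumes of the sets $F^{-n}(B_m)$, $n\geq 0$, are summable, so almost every forward orbit tends to infinity. The same holds for backward orbits if $|\delta|<1$. For $|\delta|=1$ we do not know whether $F$ can be chosen ergodic for Lebesgue measure.
\end{rem}

\begin{rem}
In dimension three it is easy to combine bounded unstable orbits with the absence of periodic points. Let $|\lambda|=1$, with $\lambda$ not a root of unity. The automorphism
$$
(z,w,t)\mapsto(\lambda z,\bar\lambda w,t+zw-1)
$$
has Jacobian $1$ and no periodic point. Its bounded orbits fill the surface $\{zw=1\}$, and all of them are unstable.
\end{rem}

\section{Existence of self-crossing invariant curves}\label{section:curves}

In this section we prove Proposition B. We first treat $\delta=1$ and one particular configuration of points, using a variant of \eqref{eq:model}. The general case then follows by changes of coordinates.

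\subsection{An explicit curve}

For $k=1,\ldots,r$ let $t_k=\frac{k}{2r}$, and
$$
a_k^0=(t_k+\tfrac12,0),\qquad b_k^0=(t_k,0).
$$
The first coordinates of these $2r$ points are pairwise distinct modulo $\Z$. The numbers $e^{4\pi i t_k}$ are also distinct, so there is a polynomial $P$ with $P(e^{4\pi i t_k})=-2\pi i t_k$ for all $k$. The entire function
$$
g(x)=\exp\big(2\pi i x+P(e^{4\pi i x})\big)
$$
has no zeros, and satisfies
\begin{equation}\label{eq:g}
g(x+\tfrac12)=-g(x),\qquad g(t_k)=1.
\end{equation}
For an integer $N\ge1$ we put $c=\frac{2N+1}{4}$, and define
$$
\Psi_N(x,y)=\Big(x+c\,g(x)-\frac{y}{4\pi i}\,e^{-4\pi i x},\; e^{4\pi i x}\Big).
$$
We write $\gamma(x)=\Psi_N(x,0)=(x+c\,g(x),e^{4\pi i x})$.

\begin{lem}\label{lem:explicit}
The map $\Psi_N$ has Jacobian $1$, commutes with $T$, and satisfies
$$
T^N(\Psi_N(a_k^0))=\Psi_N(b_k^0),\qquad k=1,\ldots,r.
$$
Given $R>0$, it is injective on $D_R$ for all sufficiently large $N$.
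\end{lem}

\begin{proof}
The second component of $\Psi_N$ does not depend on $y$, so the Jacobian equals
$$
\frac{e^{-4\pi i x}}{4\pi i}\cdot 4\pi i\,e^{4\pi i x}=1.
$$
Since $g$ has period $1$, the map $\Psi_N$ commutes with $T$. The points $T^N(\Psi_N(a_k^0))$ and $\Psi_N(b_k^0)$ have the same second coordinate. By \eqref{eq:g} their first coordinates are $t_k+\frac12-c+N$ and $t_k+c$, and these agree by the choice of $c$.

Take $N$ so large that $c\,|g(x)|>R$ whenever $|x|\le R$. Suppose that $\gamma(x)=\gamma(x')$ with $|x|,|x'|\le R$. Comparing second coordinates gives $x'=x+j/2$ with $j\in\Z$. Comparing first coordinates then gives
$$
x'-x=\big(1-(-1)^j\big)\,c\,g(x).
$$
If $j$ were odd we would have $|x'-x|>2R$. Hence $j$ is even, and $x'=x$.
\end{proof}

\subsection{Polynomial convexity}

\begin{lem}\label{lem:convex}
For all $N\geq 1$ and $R>0$ the set $\Gamma=\gamma(\overline\Delta_R)$ is polynomially convex.
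\end{lem}

\begin{proof}
Let $\acal$ be the algebra of entire functions of $x$ of the form $f\circ\gamma$, where $f$ is entire on $\C^2$. Write $\gamma=(X,Y)$ and $s=c\,g$. Then
\begin{equation}\label{eq:s}
x=X-s,\qquad s^2=c^2\,Y e^{2P(Y)}\in\acal.
\end{equation}
These identities show that $x$ is bounded when $\gamma(x)$ is bounded, so $\gamma$ is proper. By Remmert's theorem $\gamma(\C)$ is an analytic subset of $\C^2$, and it is thus the common zero set of a family of entire functions. Consequently the polynomial hull $\widehat\Gamma$ is contained in $\gamma(\C)$.

Consider the entire function
$$
\rho=2i\,Y\,\frac{\sin(4\pi s)}{s}.
$$
It does not vanish identically, as $s$ is not constant. Since $\sin(4\pi s)/s$ is an entire function of $s^2$, we have $\rho\in\acal$. Moreover $e^{4\pi i s}=e^{4\pi i X}/Y$, which gives
$$
\rho s=e^{4\pi i X}-Y^2e^{-4\pi i X}\in\acal.
$$
By \eqref{eq:s} the set $\acal+\acal s$ is an algebra that contains the function $x$. Therefore $\rho\,x^n\in\acal$ for every $n\ge0$.

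If $\gamma(x_0)\in\widehat\Gamma$, it follows that
$$
|\rho(x_0)|\,|x_0|^n\le R^n\max_{\overline\Delta_R}|\rho|\qquad\text{for all } n\ge0.
$$
Hence $|x_0|\le R$ or $\rho(x_0)=0$. The compact set $\gamma^{-1}(\widehat\Gamma)$ contains only finitely many zeros of $\rho$, so $\widehat\Gamma\setminus\Gamma$ is finite.

The function equal to $0$ near $\Gamma$ and to $1$ near $\widehat\Gamma\setminus\Gamma$ is then holomorphic near $\widehat\Gamma$. By the Oka--Weil theorem some polynomial has modulus less than $\frac12$ on $\Gamma$ and greater than $\frac12$ on $\widehat\Gamma\setminus\Gamma$. By definition of the hull, the latter set is empty.
\end{proof}

The next lemma passes from a disk to a thin bidisk around it. It will be used both here and in section \ref{section:approximation}.

\begin{lem}\label{lem:tube}
Let $\Psi$ be a local biholomorphism defined near $D_R$. Assume that $\Psi$ is injective on $D_R$ and that $\Psi(D_R)$ is polynomially convex. Then for all small $\eta>0$, the map $\Psi$ sends $\Delta_R\times\Delta_\eta$ biholomorphically onto a Runge domain.
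\end{lem}

\begin{proof}
A locally injective continuous map that is injective on a compact set is injective near that set. Let $\Omega_0$ be an open neighborhood of $D_R$ on which $\Psi$ is injective. Choose an open set $W$ with $\Psi(D_R)\subset W\subset\Psi(\Omega_0)$ on which polynomials are dense in the holomorphic functions. For small $\eta$ the bidisk $\Omega=\Delta_R\times\Delta_\eta$ satisfies $\Omega\subset\Omega_0$ and $\Psi(\Omega)\subset W$.

The domain $\Psi(\Omega)$ is biholomorphic to a bidisk, hence pseudoconvex. Let $f$ be holomorphic on it. Then $f\circ\Psi$ is a locally uniform limit on $\Omega$ of polynomials $p_j$, so $f$ is a locally uniform limit of the functions $p_j\circ(\Psi|_{\Omega_0})^{-1}$. Each of these is holomorphic on $W$, and is therefore a locally uniform limit of polynomials on $W$.
\end{proof}

\subsection{Proof of Proposition B}

Assume first that $\delta=1$. List the points $a_1,\ldots,a_r$, $b_1,\ldots,b_r$ as $(x_\ell,0)$, $\ell=1,\ldots,2r$, and list the points $a_k^0,b_k^0$ in the same order as $(x_\ell^0,0)$. The numbers $y_\ell=e^{2\pi i x_\ell}$ are distinct, and so are the numbers $e^{2\pi i x^0_\ell}$. Choose polynomials $P_1$ and $P_2$ with
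$$
P_1(y_\ell)=x_\ell^0-x_\ell,\qquad P_2(e^{2\pi i x_\ell^0})=-y_\ell.
$$
The three shears
\begin{align*}
\Theta_1(x,y)&=(x,\,y+e^{2\pi i x}),\\
\Theta_2(x,y)&=(x+P_1(y),\,y),\\
\Theta_3(x,y)&=(x,\,y+P_2(e^{2\pi i x}))
\end{align*}
commute with $T$. Their composition $\Theta=\Theta_3\circ\Theta_2\circ\Theta_1$ sends $a_k$ to $a_k^0$ and $b_k$ to $b_k^0$.

Choose $R'$ with $\Theta(D_R)\subset\Delta_{R'}\times\C$. Neither $\Theta$ nor $R'$ depends on $N$. By Lemmas \ref{lem:explicit}, \ref{lem:convex} and \ref{lem:tube}, for every large $N$ there is a bidisk $\Omega=\Delta_{R'}\times\Delta_\eta$ that $\Psi_N$ maps biholomorphically onto a Runge domain. Take $\tau>0$ so small that $\Lambda_\tau(\Theta(D_R))\subset\Omega$, and put
$$
\Psi=\Psi_N\circ\Lambda_\tau\circ\Theta.
$$
This is a local biholomorphism that commutes with $T$ and is injective on $D_R$. It satisfies (3) by Lemma \ref{lem:explicit}, because $\Lambda_\tau$ fixes the points $a_k^0$ and $b_k^0$.

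The set $\Lambda_\tau(\Theta(D_R))$ is the image of a convex compact set under an automorphism. It is thus polynomially convex, and in particular holomorphically convex in $\Omega$. Its image $\Psi(D_R)$ is then holomorphically convex in the Runge domain $\Psi_N(\Omega)$, hence polynomially convex. This settles the case $\delta=1$.

For general $\delta$, let $\Psi$ be the map just constructed. The automorphism $E$ from \eqref{eq:E} conjugates $T$ to $T_\delta$ and fixes $L$ pointwise. Hence $E\circ\Psi\circ E^{-1}$ satisfies (1), (2) and (3). \qed

\section{Approximation by conjugates of the translation}\label{section:approximation}

It remains to prove Proposition A. We first correct the Jacobian of the map from Proposition B, so that Theorem \ref{thm:AL} applies to it.

\subsection{Normalization of the Jacobian}

\begin{lem}\label{lem:jacobian}
Let $R>1$, and let $\Psi:\C^2\to\C^2$ be a local biholomorphism commuting with $T_\delta$. There is a holomorphic map $\widetilde\Psi$ with Jacobian $1$, defined near $D_R$, such that $\widetilde\Psi=\Psi$ on $D_R$ and
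\begin{equation}\label{eq:commute}
\widetilde\Psi\circ T_\delta=T_\delta\circ\widetilde\Psi
\end{equation}
on a neighborhood of $D_{R-1}$.
\end{lem}

\begin{proof}
The Jacobian $J$ of $\Psi$ is an entire function without zeros. Since $T_\delta$ has constant Jacobian and commutes with $\Psi$, we have $J\circ T_\delta=J$. Define
$$
S(x,y)=\Big(x,\int_0^yJ(x,u)\,du\Big).
$$
The map $S$ has Jacobian $J$ and fixes $L$ pointwise. It commutes with $T_\delta$, because
$$
\int_0^{\delta y}J(x+1,u)\,du=\delta\int_0^{y}J(x+1,\delta u)\,du=\delta\int_0^yJ(x,u)\,du.
$$
Let $U$ be an open neighborhood of $D_R$ on which $S$ is injective, and let $\Sigma=(S|_U)^{-1}$. If $z$ is close to $D_{R-1}$, then $T_\delta(\Sigma(z))$ lies in $U$ and is sent by $S$ to $T_\delta(z)$. Hence $\Sigma\circ T_\delta=T_\delta\circ\Sigma$ near $D_{R-1}$, and $\widetilde\Psi=\Psi\circ\Sigma$ has the required properties.
\end{proof}

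\subsection{Proof of Proposition A}

List the $2r$ given points as $(x_\ell,y_\ell)$. The numbers $e^{2\pi i x_\ell}$ are distinct, so there is a polynomial $Q$ with $Q(e^{2\pi i x_\ell})=-e^{-\kappa x_\ell}y_\ell$ for all $\ell$. The shear
\begin{equation}\label{eq:shear}
(x,y)\mapsto\big(x,\,y+e^{\kappa x}Q(e^{2\pi i x})\big)
\end{equation}
belongs to $\Aut_1(\C^2)$, commutes with $T_\delta$, and sends $(x_\ell,y_\ell)$ to $(x_\ell,0)$. After conjugating by it, we may assume that all the points $a_k$ and $b_k$ lie on $L$.

Let $K\subset\C^2$ be a compact set containing these points, and let $\epsilon>0$. It suffices to find $G\in\ccal_\delta$ and $N\ge1$ such that
\begin{equation}\label{eq:goal}
\max_K\|G-T_\delta\|<\epsilon\qquad\text{and}\qquad \|G^N(a_k)-b_k\|<\epsilon\quad\text{for all }k.
\end{equation}

Choose $R>1$ with $K\subset\Delta_{R-1}\times\C$. Fix $N$ and $\Psi$ as in Proposition B, and let $\widetilde\Psi$ be given by Lemma \ref{lem:jacobian}. Since $\widetilde\Psi=\Psi$ on $D_R$, Lemma \ref{lem:tube} provides a bidisk $\Omega=\Delta_R\times\Delta_\eta$ that $\widetilde\Psi$ maps biholomorphically onto a Runge domain. By Theorem \ref{thm:AL} there are $\Phi_j\in\Aut_1(\C^2)$ converging to $\widetilde\Psi$ locally uniformly on $\Omega$. By Lemma \ref{lem:inverse},
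\begin{equation}\label{eq:inverses}
\Phi_j^{-1}\to(\widetilde\Psi|_\Omega)^{-1}\qquad\text{locally uniformly on }\widetilde\Psi(\Omega).
\end{equation}

Next fix $\tau>0$ so small that the compact set $K'=\Lambda_\tau(K)$ satisfies $K'\cup T_\delta(K')\subset\Omega$, and that \eqref{eq:commute} holds on $K'$. On $K'$ the maps $T_\delta\circ\Phi_j$ converge uniformly to $\widetilde\Psi\circ T_\delta$, which sends $K'$ to a compact subset of $\widetilde\Psi(\Omega)$. Together with \eqref{eq:inverses} this gives
\begin{equation}\label{eq:first}
\Phi_j^{-1}\circ T_\delta\circ\Phi_j\to T_\delta\qquad\text{uniformly on }K'.
\end{equation}
The points $a_k$ and $b_k$ lie in $\Omega\cap D_R$. Since $N$ is fixed, property (3) of Proposition B gives
$$
T_\delta^N(\Phi_j(a_k))\to T_\delta^N(\Psi(a_k))=\Psi(b_k)=\widetilde\Psi(b_k).
$$
Using \eqref{eq:inverses} again we obtain
\begin{equation}\label{eq:second}
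\big(\Phi_j^{-1}\circ T_\delta\circ\Phi_j\big)^N(a_k)\to b_k.
\end{equation}

Finally, let $H_j=\Lambda_\tau^{-1}\circ\Phi_j\circ\Lambda_\tau$, which belongs to $\Aut_1(\C^2)$. As $\Lambda_\tau$ commutes with $T_\delta$, we have
$$
H_j^{-1}\circ T_\delta\circ H_j=\Lambda_\tau^{-1}\circ\big(\Phi_j^{-1}\circ T_\delta\circ\Phi_j\big)\circ\Lambda_\tau.
$$
The map $\Lambda_\tau$ fixes $a_k$ and $b_k$, and does not depend on $j$. By \eqref{eq:first} and \eqref{eq:second}, the map $G=H_j^{-1}\circ T_\delta\circ H_j$ therefore satisfies \eqref{eq:goal} for large $j$. \qed

\begin{rem}
Theorem \ref{thm:main} also holds in $\C^d$ for every $d\ge3$, with $T_\delta\times\mathrm{id}$ in place of $T_\delta$. Indeed, we can extend the shear \eqref{eq:shear} by adding a polynomial in $e^{2\pi i x}$ to each extra coordinate, so that the given points are again moved to the first coordinate axis. The maps $G\times\mathrm{id}$ then prove Proposition A in $\C^d$, and the Baire argument of section \ref{section:overview} is unchanged.
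\end{rem}

\end{document}
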